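\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nN}{\overline{N}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A greedy approach to localized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirsch and Nir localized Zykov's theorem by weighting each $t$-clique of a graph according to the largest clique that contains it. We give a short proof of their theorem, including the case of equality, that uses neither symmetrization nor the graph Lagrangian. We grow a clique at random and record how many candidates each chosen vertex eliminates. By a union bound, the product of these numbers over any fixed clique has expectation at least one. The theorem follows by averaging, and the extremal graphs are read off from the same union bound. We also shorten the proofs of the companion theorems for paths and stars.
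\end{abstract}

\section{Introduction}

Many theorems of extremal graph theory bound the number of small cliques in a graph in terms of the size of its largest clique. Tur\'an~\cite{Turan} did this for edges, and Zykov for cliques of every size.

\begin{thm*}[Zykov~\cite{Zykov}]
Let $r\ge t\ge 2$. A $K_{r+1}$-free graph on $n$ vertices has at most $\binom rt (n/r)^t$ cliques of size $t$.
\end{thm*}

A \emph{localized} theorem drops the global hypothesis and lets each clique carry a weight determined by its own surroundings. Brada\v{c}~\cite{Bradac} and Malec and Tompkins~\cite{MT} localized Tur\'an's theorem in this way. Kirsch and Nir then carried the idea over to generalized Tur\'an problems. Their leading result is the subject of this note.

\begin{thm*}[Kirsch and Nir~\cite{KN}]
Let $t\ge2$, let $G$ be a graph on $n\ge1$ vertices, and let $\alpha(T)$ be the size of a largest clique containing the $t$-clique $T$. Then
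\[ \sum_T \frac{\alpha(T)^t}{\binom{\alpha(T)}{t}}\le n^t, \]
and equality holds exactly when $G$ is complete multipartite with at least $t$ parts, all of the same size.
\end{thm*}

The proof in \cite{KN} uses Zykov symmetrization. It clones vertices, in two cases, and tracks how the weights change. The simplest proof we know of in the literature is obtained by specializing a more general theorem of Arag\~ao and Souza~\cite{AS}, who follow Motzkin and Straus~\cite{MS}. They maximize a polynomial over a simplex, shift mass between non-adjacent vertices to show that a maximizer of minimal support lives on a clique, and apply Maclaurin's inequality there. For equality they run a second shifting argument, through the components of the complement of $G$. Adak and Chandran~\cite{AC} recently used the same two stages for a vertex-localized form of Zykov's theorem.

Our proof keeps only the use of Maclaurin's inequality on a clique. The maximizer, its minimal support and both shifting arguments are replaced by one estimate for the random greedy clique, Lemma~\ref{lem:greedy}, whose proof is a single displayed line. The structure of the extremal graphs comes from that same line.

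The random process itself is well known. It underlies the bound of Caro~\cite{Caro} and Wei~\cite{Wei}, it is the pivot algorithm of Ailon, Charikar, and Newman~\cite{ACN} run on the complement, and it can be seen as Erd\H{o}s's proof of Tur\'an's theorem~\cite{Erdos} with a random vertex in place of one of maximum degree. The closest work is that of Liu, Tang, and Zhang~\cite{LTZ}, who prove a spectral Tur\'an theorem by analyzing this process and, as we do, condition on the first vertex and induct in its neighborhood. A vertex-localized sequel is \cite{JKPR}. Liu, Tang, and Zhang estimate the probabilities that a vertex is chosen and that an edge is separated. We estimate products of block sizes, and we have not found this estimate or its application elsewhere.

Section~\ref{sec:prelim} fixes notation and recalls Maclaurin's inequality. Section~\ref{sec:cliques} contains the whole proof of the theorem above. The next two sections are independent of it and treat the other graph theorems of \cite{KN}. In Section~\ref{sec:paths} we show that the path theorem for fixed size follows in a few lines from the one for fixed order, and in Section~\ref{sec:stars} we shorten the equality analysis for stars. We do not revisit the hypergraph theorem of \cite{KN}. Section~\ref{sec:open} poses a question.

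\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple, and cliques are sets of vertices. We write $\K^t(G)$ for the set of $t$-cliques of $G$, and $\cN(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$. For a vertex $v$ with neighborhood $N(v)$ and degree $d(v)$, put $\nN(v)=V(G)\setminus N(v)$. Note that $v\in\nN(v)$. The common neighborhood of a set $T$ is $C(T)=\bigcap_{v\in T}N(v)$. The length of a path is its number of edges, and $S_r$ is the star with $r$ leaves. Theorem numbers from \cite{KN} refer to the preprint of April 2023.

\subsection{Maclaurin's inequality}

Let $e_t$ be the elementary symmetric polynomial of degree $t$. We include the standard proof of the following classical fact~\cite[Theorem 52]{HLP}.

\begin{lem}[Maclaurin]\label{lem:mac}
If $k\ge t\ge2$ and $x_1,\dots,x_k>0$ have sum $n$, then $e_t(x_1,\dots,x_k)\le\binom kt(n/k)^t$, with equality only if all the $x_i$ are equal.
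\end{lem}

\begin{proof}
If $x_i<n/k<x_j$, replace $x_i,x_j$ by $n/k$ and $x_i+x_j-n/k$. This preserves their sum and increases their product, so it strictly increases $e_t$. After fewer than $k$ such steps every variable equals $n/k$.
\end{proof}

\section{Weighting by Largest Clique}\label{sec:cliques}

\begin{thm}[{\cite[Theorem 3.1]{KN}}]\label{thm:main}
Let $t\ge2$ and let $G$ be a graph on $n\ge1$ vertices. For $T\in\K^t(G)$, let $\alpha(T)$ be the size of a largest clique containing $T$, and put $w(T)=\alpha(T)^t/\binom{\alpha(T)}{t}$. Then $w(T)$ is a decreasing function of $\alpha(T)$, and
\[ \sum_{T\in\K^t(G)}w(T)\le n^t. \]
Equality holds if and only if $G$ is complete multipartite with at least $t$ parts, all of the same size.
\end{thm}

The case $t=2$ is the theorem of Brada\v{c} and of Malec and Tompkins.

Grow a clique at random as follows. Initially every vertex is a candidate. While candidates remain, choose one of them, $v$, uniformly at random, and eliminate all candidates in $\nN(v)$, including $v$ itself. Let $X_v$ be the number of candidates eliminated at this step, and let $X_v=0$ if $v$ is never chosen. The chosen vertices form a clique $K$, and
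\[ \sum_{v\in K}X_v=n. \]
For a set $T$ of vertices write $X_T=\prod_{v\in T}X_v$.

\begin{lem}\label{lem:greedy}
Every clique $T$ satisfies $\E X_T\ge1$. If equality holds, then the sets $\nN(v)$, $v\in T$, are pairwise disjoint.
\end{lem}

\begin{proof}
We use induction on $n$. Since $X_\emptyset=1$, assume $T\neq\emptyset$. Condition on the first chosen vertex $v$. Then $X_v=|\nN(v)|$, and what follows is the same process on $G[N(v)]$. By induction, the conditional expectation of $X_T$ is at least $1$ if $v\in C(T)$, and at least $|\nN(v)|$ if $v\in T$ (use the clique $T\setminus\{v\}$). Hence
\begin{equation}\label{eq:union}
 n\,\E X_T\ \ge\ |C(T)|+\sum_{v\in T}|\nN(v)|\ \ge\ n,
\end{equation}
because $C(T)$ and the sets $\nN(v)$, $v\in T$, cover $V(G)$. Equality requires these sets to be disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $k^t/\binom kt=t!\prod_{i=1}^{t-1}(1-i/k)^{-1}$ is decreasing for $k\ge t$. Put
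\[ Y=\sum_{T\in\K^t(G)}w(T)X_T \qquad\text{and}\qquad k=|K|. \]
Only cliques $T\subseteq K$ contribute to $Y$, and they have $\alpha(T)\ge k$. So $Y=0$ if $k<t$, and otherwise Lemma~\ref{lem:mac} gives
\[ Y\le\frac{k^t}{\binom kt}\,e_t(X_v:v\in K)\le n^t. \]
By Lemma~\ref{lem:greedy},
\[ \sum_{T\in\K^t(G)}w(T)\ \le\ \E Y\ \le\ n^t. \]

Suppose equality holds. Then $\E X_T=1$ for every $t$-clique $T$, and $Y=n^t$ in every run of the process. Thus in every run $k\ge t$ and the numbers $X_v$, $v\in K$, are equal. The ends of any edge $ab$ can be the first two vertices chosen, so $ab$ lies in a $t$-clique, and Lemma~\ref{lem:greedy} shows that no vertex is non-adjacent to both $a$ and $b$. Non-adjacency is therefore an equivalence relation, that is, $G$ is complete multipartite. In such a graph each step eliminates exactly one part, so there are $k\ge t$ parts and their sizes are equal.

Conversely, a complete multipartite graph with $k\ge t$ parts of size $n/k$ has $\binom kt(n/k)^t$ cliques of size $t$, each of weight $k^t/\binom kt$.
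\end{proof}

Zykov's bound follows, since in a $K_{r+1}$-free graph every weight is at least $r^t/\binom rt$.

The proof gives slightly more at no cost. Using only the first inequality of \eqref{eq:union}, we obtain
\[ \sum_{T\in\K^t(G)}w(T)\Bigl(1+\frac{b(T)}n\Bigr)\le n^t,
 \qquad\text{where } b(T)=|C(T)|+\sum_{v\in T}|\nN(v)|-n\ge0. \]
When $T$ is an edge, $b(T)$ is the number of vertices adjacent to neither of its ends.

\section{Weighting by Longest Path}\label{sec:paths}

For a clique $T$ of $G$, let $\beta_G(T)$ be the greatest length of a path in $G$ whose vertex set contains $T$. Clearly $\beta_G(T)\ge|T|-1$, so the weights below are well defined, and they are strictly decreasing in $\beta_G(T)$.

\subsection{Graphs with a given number of vertices}

The inequality here is proved as in \cite{KN}, by Dirac's longest path argument~\cite{Dirac}. We include it because the next subsection depends on it. The only change of substance is that equality is settled for all $t$ at once, whereas \cite{KN} appeals to \cite{MT} for $t=2$.

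\begin{thm}[{\cite[Theorem 4.2]{KN}}]\label{thm:order}
Let $t\ge2$ and let $G$ be a graph on $n$ vertices. Then
\[ \sum_{T\in\K^t(G)}\frac1{\binom{\beta_G(T)}{t-1}}\le\frac nt, \]
with equality if and only if every component of $G$ is complete and has at least $t$ vertices.
\end{thm}

\begin{proof}
The graphs described attain the bound, since $\binom qt/\binom{q-1}{t-1}=q/t$ for $q\ge t$. For the rest we use induction on $n$, the case $n=0$ being trivial. Let $P=v_0\cdots v_r$ be a longest path. We may assume $r\ge t-1$, as otherwise the sum is empty. An end of a longest path has all its neighbors on that path.

\smallskip\noindent\textbf{Case 1.} $d(v_0)+d(v_r)>r$.
By pigeonhole, some $i\in\{1,\dots,r\}$ has $v_0\sim v_i$ and $v_r\sim v_{i-1}$. So either $r=1$ or some cycle has vertex set $V(P)$. Each vertex of $P$ is then an end of a longest path on $V(P)$, so $V(P)$ spans a component. Its $t$-cliques have total weight at most $\binom{r+1}t/\binom r{t-1}=(r+1)/t$, with equality only if it is complete. Apply induction to the rest of $G$.

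\smallskip\noindent\textbf{Case 2.} An end $v$ of $P$ has $d(v)\le r/2$.
The $t$-cliques containing $v$ lie in $V(P)$, so their total weight is at most $\binom{d(v)}{t-1}/\binom r{t-1}\le2^{1-t}\le1/t$. The others weigh no more in $G$ than in $G-v$, so they contribute at most $(n-1)/t$. If equality held, then by induction $v$ would have a neighbor in a complete component $Q$ of $G-v$ with at least $t$ vertices. But then $v$ extends a spanning path of $Q$, so the $t$-cliques of $Q$ are strictly lighter in $G$ than in $G-v$, a contradiction.
\end{proof}

\subsection{Graphs with a given number of edges}

Kirsch and Nir prove the next theorem by a second induction, using Lov\'asz's form of the Kruskal--Katona theorem. Neither is needed, because it suffices to apply Theorem~\ref{thm:order} in each neighborhood. Ning and Peng~\cite{NP} and Li and Ning~\cite{LN} pass to neighborhoods in this way to prove related inequalities.

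\begin{thm}[{\cite[Theorem 4.4]{KN}}]\label{thm:size}
Let $t\ge3$ and let $G$ be a graph with $m$ edges. Then
\[ \sum_{T\in\K^t(G)}\frac1{\binom{\beta_G(T)-1}{t-2}}\le\frac m{\binom t2}, \]
with equality if and only if every component of $G$ is an isolated vertex or a complete graph on at least $t$ vertices.
\end{thm}

\begin{proof}
Let $G_v=G[N(v)]$. We can append $v$ to any path in $G_v$, so $\beta_G(T)-1\ge\beta_{G_v}(T\setminus\{v\})$ whenever $v\in T$. Theorem~\ref{thm:order}, applied to the $(t-1)$-cliques of $G_v$, shows that the $t$-cliques containing $v$ have total weight at most $d(v)/(t-1)$. Summing over $v$ counts each $t$-clique $t$ times and gives the bound.

If equality holds, every component of every $G_v$ is complete with at least $t-1$ vertices. No $G_v$ has two components, since a path could pass through $v$ from one to the other and make the inequality for $\beta_G$ strict. So every neighborhood is empty or a clique of size at least $t-1$, and $G$ is as described. The converse is the identity $\binom qt/\binom{q-2}{t-2}=\binom q2/\binom t2$.
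\end{proof}

\section{Weighting by Largest Star}\label{sec:stars}

Let $\Dom(H)$ be the set of vertices of $H$ adjacent to all others, and let $\dom(H)=|\Dom(H)|$. Deleting $u$ of these vertices leaves a graph $H^{\downarrow u}$ that does not depend on the choice, up to isomorphism. Let $\cH(G)$ be the set of copies of $H$ in $G$, and for $T\in\cH(G)$ put $\theta(T)=\max\{d_G(v):v\in\Dom(T)\}$. The double count below is that of \cite{KN}; only the treatment of equality is shortened.

\begin{thm}[{\cite[Theorem 5.1]{KN}}]\label{thm:star}
Let $H$ have $t$ vertices, let $1\le u\le\dom(H)$, and put $c=\cN(H^{\downarrow u},K_{t-u})$. For every graph $G$,
\[ \sum_{T\in\cH(G)}\frac1{\binom{\theta(T)-u+1}{t-u}}\le\frac{c}{\binom{\dom(H)}u}\,\cN(K_u,G). \]
When $u<t$, equality holds if and only if
\begin{itemize}
\item $G$ has minimum degree at least $t-1$, in the case $H=S_{t-1}$ with $t\ge3$;
\item every component of $G$ is regular of positive degree, in the case $H=S_1$;
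\item every component of $G$ containing a $u$-clique is complete with at least $t$ vertices, in all other cases.
\end{itemize}
\end{thm}

If $u=t$, then $H=K_t$ and both sides equal $\cN(K_t,G)$ for every $G$.

\begin{proof}
Assume $u<t$. Fix a $u$-clique $U$ and write $C=C(U)$. The copies $T$ with $U\subseteq\Dom(T)$ correspond to the copies of $H^{\downarrow u}$ in $G[C]$. There are at most $c\binom{|C|}{t-u}$ of them, and each has $\theta(T)\ge|C|+u-1$, so their total weight is at most $c$. Summing over $U$ counts each copy $\binom{\dom(H)}u$ times and proves the bound. Equality holds exactly when, for every $U$,
\begin{enumerate}
\item[(a)] $|C|\ge t-u$;
\item[(b)] $C$ is a clique or $H^{\downarrow u}$ has no edges;
\item[(c)] $\theta(T)=|C|+u-1$ for all $T$ with $U\subseteq\Dom(T)$.
\end{enumerate}
For (b), note that if (a) holds and $H^{\downarrow u}$ has an edge, then every pair in $C$ is an edge of some copy of $H^{\downarrow u}$ in the complete graph on $C$.

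If $H=S_{t-1}$ with $t\ge3$, then $u=1$ and only (a) is a restriction. If $H=S_1$, then (a) excludes isolated vertices and (c) says that adjacent vertices have equal degrees.

In the other cases, complete components with at least $t$ vertices satisfy (a)--(c), so it remains to prove necessity. If $u=1$ and $H$ is not a star, then (a) and (b) make every neighborhood a clique of size at least $t-1$, as required. If $u\ge2$, then (a)--(c) give $N[v]=U\cup C(U)$ for every $u$-clique $U$ and every $v\in U$, where $N[v]=N(v)\cup\{v\}$. So vertices in a common $u$-clique have the same closed neighborhood. Each $y\in C(U)$ shares a $u$-clique with a vertex of $U$, so also $N[y]=U\cup C(U)$. Hence $U\cup C(U)$ is a complete component, and it has at least $t$ vertices by (a).
\end{proof}

\section{Open Problems}\label{sec:open}

Arag\~ao and Souza~\cite{AS} proved the following edge version of Theorem~\ref{thm:main}, conjectured in \cite{KN}: if $G$ has $m$ edges, then
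\[ \sum_{T\in\K^t(G)}\frac{\binom{\alpha(T)}2^{t/2}}{\binom{\alpha(T)}t}\le m^{t/2}. \]
Our argument does not reach this. It would need an upper bound on $e_2(X_v:v\in K)$ in terms of $m$, while Lemma~\ref{lem:greedy} shows that this quantity has expectation at least $m$.

\begin{question}
Is there a similarly simple random process that produces non-negative weights $X_v$, supported on a clique, with $e_2(X)\le m$ in every run and $\E X_T\ge1$ for every $t$-clique $T$?
\end{question}

\end{document}
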